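\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,within=section]{theorem}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Proposition,sibling=theorem]{proposition}
\declaretheorem[name=Question,sibling=theorem,style=definition]{question}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\BPi}{\mathbf{\Pi}}
\newcommand{\BSigma}{\mathbf{\Sigma}}
\newcommand{\BDelta}{\mathbf{\Delta}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fp}{\operatorname{fp}}

\begin{document}
\title[Spectra of non-Archimedean TSI Polish groups]{The possible potential Borel complexity spectra of non-Archimedean TSI Polish groups}
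\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison proved that the potential Borel complexity spectrum of the countably infinite power of a non-Archimedean TSI Polish group is an initial segment of the Hjorth--Kechris--Louveau hierarchy. We treat all non-Archimedean TSI Polish groups. From $\BPi^0_\omega$ upward, we compute the spectrum algebraically, show that it obeys two closure rules, and show that every countable set of classes obeying these rules occurs. In particular, a spectrum can have arbitrarily long gaps, and there is no common bound on the complexity of actions of tame groups. We also find the exact spectrum of $\Delta^\omega$ for every countable group $\Delta$ that is locally finite or not torsion: only four initial segments occur.
\end{abstract}

\maketitle

\section{Introduction}

The back-and-forth analysis of an action of a non-Archimedean TSI Polish group attaches to each point an inverse sequence of countable groups, the approximate stabilizers of that point. These sequences depend on the topology of the space. In this paper we isolate an algebraic property, normality, of the sequences that survive every change of topology. We use it to compute which potential complexities a group can induce, and to build groups for which the answer is prescribed.

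A Polish group $G$ is {\bf non-Archimedean TSI} if it has a neighborhood basis $G=V_0\supseteq V_1\supseteq\cdots$ of the identity consisting of open normal subgroups. It is then the inverse limit of the countable groups $T_n=G/V_n$. For a Polish $G$-space $X$, we write $E^G_X$ for the orbit equivalence relation. This relation is {\bf potentially} $\Gamma$ if it belongs to the pointclass $\Gamma$ in the square of some Polish topology on $X$ with the same Borel sets.

Put
\[\PP_\alpha:=\BPi^0_{1+\alpha+1},\qquad \Sg_\alpha:=\BSigma^0_{1+\alpha+2}\qquad(\alpha<\omega_1).\]
For limit $\lambda$, call a relation potentially $\bigoplus_\lambda$ if its domain splits into countably many invariant Borel sets, on each of which it is potentially $\BPi^0_\xi$ for some $\xi<\lambda$. Hjorth, Kechris and Louveau \cite{HKL98} proved that the potential complexities of Borel orbit equivalence relations of non-Archimedean Polish groups are
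\begin{equation}
\BDelta^0_1<\PP_0<\Sg_0<\PP_1<\Sg_1<\cdots<\textstyle\bigoplus_\omega<\PP_\omega<\Sg_\omega<\PP_{\omega+1}<\cdots. \tag{$*$}
\end{equation}
Their list uses sharper names. They show that for these relations $\PP_0$, $\Sg_0$, $\PP_\lambda$ and $\Sg_\lambda$ are potentially the same as $\BPi^0_1$, $\BSigma^0_2$, $\BPi^0_\lambda$ and $\BSigma^0_{\lambda+1}$, and that for successor $\alpha$, $\Sg_\alpha$ is potentially the same as the difference class $D(\PP_\alpha)$. We use both sets of names. The classes $\PP_\alpha$ and $\Sg_\alpha$ with $\alpha\ge\omega$ will be called {\bf transfinite}.

The {\bf exact class} of a Borel relation $E^G_X$ is the first class of $(*)$ to which it potentially belongs. Following Allison \cite{All20}, the {\bf potential Borel complexity spectrum} $\Spec(G)$ is the set of exact classes of the Borel relations $E^G_X$. It is {\bf full} if it is all of $(*)$. Taking disjoint unions and restrictions shows that $\bigoplus_\lambda\in\Spec(G)$ exactly when $\Spec(G)$ is cofinal below $\bigoplus_\lambda$, so these classes need no separate treatment.

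Allison asked for the spectrum of a given group, and proved the following about powers.

\begin{theorem}[Allison \cite{All20}]\label{th:allison}
If $G$ is a non-Archimedean TSI Polish group, then $\Spec(G^\omega)$ is an initial segment of $(*)$. The spectra of $\Z^\omega$ and of $(\Z_p^{<\omega})^\omega$, for $p$ prime, are full.
\end{theorem}

Here $\Z_p^{<\omega}$ is the direct sum of infinitely many cyclic groups of order $p$. The proof uses infinitely many copies of $G$ to classify the levels of the back-and-forth analysis, and so does not apply to $G$ itself.

\subsection{Computing the Spectrum}

A {\bf subtower} of $T=(T_n)_n$ is a sequence of subgroups $H_n\le T_n$ such that $H_{n+1}$ maps into $H_n$. Its {\bf type}, defined in Section \ref{sec:prelim}, is a class in $(*)$ that measures how long the iterated images of the $H_n$ take to stabilize. The subtower is {\bf normal} if all of these images are normal subgroups.

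\begin{restatable*}{theorem}{formulathm}\label{th:formula}
Let $G$ be a non-Archimedean TSI Polish group and $T=(G/V_n)_n$. A transfinite class belongs to $\Spec(G)$ if and only if it is the type of a normal subtower of $T$.
\end{restatable*}

Ranks of subtowers, under the name of group trees, were used by Solecki \cite{Sol95} and by Ding and Gao \cite{DG17} to study {\bf tame} groups, those whose orbit equivalence relations are all Borel. Our types correspond to the lengths of towers in \cite{CasL} and \cite{CapL}. In particular, Casarosa and Lupini \cite{CasL} computed the complexity of $\lim^1$ of a tower of countable modules from its length. Normality is automatic in the abelian setting. The main point of Theorem \ref{th:formula} is that it is the right condition for arbitrary actions of non-abelian groups.

\subsection{The Possible Spectra}

Our main result says what becomes of Theorem \ref{th:allison} when the group is not assumed to be a power. Call a set $\Sigma$ of transfinite classes {\bf closed} if it obeys the following rules:
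\begin{enumerate}[(i)]
\item if $\Sg_\alpha\in\Sigma$, then $\PP_\alpha\in\Sigma$;
\item for $\delta\ge\omega$, if $\PP_{\gamma+\delta}\in\Sigma$ then $\PP_\delta\in\Sigma$, and if $\Sg_{\gamma+\delta}\in\Sigma$ then $\Sg_\delta\in\Sigma$.
\end{enumerate}

\begin{restatable*}{theorem}{mainthm}\label{th:main}
The transfinite classes in the spectrum of any non-Archimedean TSI Polish group form a closed set. Conversely, every countable closed set is the set of transfinite classes in the spectrum of some tame non-Archimedean TSI Polish group.
\end{restatable*}

This characterizes the transfinite parts of the bounded spectra. There are continuum many of them, and they can be far from initial segments.

\begin{restatable*}{corollary}{gapcor}\label{cor:gap}
Let $\lambda=\omega^\eta$ with $1\le\eta<\omega_1$. There is a tame non-Archimedean TSI Polish group whose spectrum contains $\BPi^0_\lambda$ and no other class after $\BPi^0_7$.
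\end{restatable*}

By contrast, every orbit equivalence relation of a tame \emph{abelian} non-Archimedean Polish group is potentially $\BPi^0_6$ \cite{DG17}. For tame abelian product groups, Allison and Shani \cite{AS} showed that the optimal bound is $D(\BPi^0_5)$.

We do not characterize the finite parts of spectra. At finite levels the two directions of Theorem \ref{th:formula} differ by one step; see Propositions \ref{pr:realize} and \ref{pr:normal}.

\subsection{Product Groups}

The same method identifies the initial segment in Theorem \ref{th:allison} for a large class of discrete groups, including all linear groups and all elementary amenable groups.

\begin{restatable*}{theorem}{powerthm}\label{th:power}
Let $\Delta$ be a countable group that is locally finite or not torsion. If $\Delta$ contains $\Z$ or some $\Z_p^{<\omega}$, then $\Spec(\Delta^\omega)$ is full. Otherwise it is the initial segment of $(*)$ that ends at
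\begin{enumerate}
\item $\BPi^0_1$, if $\Delta$ is finite;
\item $\BPi^0_3$, if $\Delta$ is infinite and satisfies the minimal condition on subgroups;
\item $\BPi^0_4$, if $\Delta$ fails the minimal condition.
\end{enumerate}
\end{restatable*}

It also extends the Allison--Shani bound to non-abelian products.

\begin{restatable*}{theorem}{productthm}\label{th:product}
Suppose that each countable group $\Delta_n$ is locally finite or not torsion. Then the spectrum of $\prod_n\Delta_n$ either is full or contains no class after $D(\BPi^0_5)$.
\end{restatable*}

\subsection{Structure of the Paper}

Section \ref{sec:prelim} collects facts about changes of topology and towers of groups. Section \ref{sec:analysis} relates the potential complexity of an action to the types of normal subtowers. Section \ref{sec:construction} uses small cancellation theory to build towers whose subtowers have few types. The results stated above are proved in Section \ref{sec:applications}. Theorem \ref{th:allison} is used only for Theorems \ref{th:power} and \ref{th:product}.

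\section{Changes of topology and towers of groups}\label{sec:prelim}

\subsection{Changes of topology}

Let $G$ be a Polish group and $X$ a Polish $G$-space. For $A\subseteq X$ and nonempty open $W\subseteq G$, the {\bf Vaught transforms} $A^{\Delta W}$ and $A^{*W}$ consist of those $x$ for which $\{g\in W\mid gx\in A\}$ is nonmeager, respectively comeager, in $W$. The first operation preserves $\BSigma^0_\xi$ and the second preserves $\BPi^0_\xi$. A {\bf refinement} of $X$ is a finer Polish topology in which the action is still continuous.

\begin{proposition}[Hjorth; see {\cite[4.3.3]{Gao09}}]\label{pr:hjorth}
Given countably many $\BSigma^0_\xi$ sets $A_i\subseteq X$, there is a refinement in which all sets $A_i^{\Delta W}$ are open, and whose open sets are $\BSigma^0_\xi$ in the original topology.
\end{proposition}

In particular, each invariant Borel set is a Polish $G$-space in some refinement. The next lemma is essentially in \cite[Section 2]{All20}.

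\begin{lemma}\label{lm:refine}
Let $\tau$ be any Polish topology on $X$ with the same Borel sets. There is a refinement $\sigma$ of $X$ such that every invariant set that is $\BSigma^0_\xi$ or $\BPi^0_\xi$ in $\tau$ is so in $\sigma$.
\end{lemma}

\begin{proof}
Choose $\sigma$ so that $O^{\Delta W}$ is open for all $O$ in a countable basis of $\tau$. We have $(\bigcup_iA_i)^{\Delta W}=\bigcup_iA_i^{\Delta W}=\bigcup_i\bigcup_{W'}A_i^{*W'}$, where $W'$ ranges over the basic open subsets of $W$. By induction, $A^{\Delta W}$ is $\BSigma^0_\xi$ in $\sigma$ whenever $A$ is $\BSigma^0_\xi$ in $\tau$. If $A$ is invariant, then $A=A^{\Delta G}$.
\end{proof}

\subsection{Towers and their types}

A {\bf tower} $H$ is a sequence of countable groups $H_n$ with homomorphisms $H_{n+1}\to H_n$. We write $\pi_n$ for the resulting maps to $H_n$ from $H_m$, $m\ge n$, and from the inverse limit $\lim H$. We write $K\le H$ if $K$ is a subtower of $H$. Define subtowers by $H^{(0)}=H$ and
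\[H^{(\alpha)}_n=\bigcap_{\beta<\alpha}\bigcap_{m\ge n}\pi_nH^{(\beta)}_m\quad(\alpha>0),\qquad H_n^{(\infty)}=\pi_n(\lim H).\]
The groups $\pi_nH^{(\beta)}_m$ decrease in both $\beta$ and $m$. We have $(H^{(\gamma)})^{(\delta)}=H^{(\gamma+\delta)}$, and $H^{(\alpha)}=H^{(\infty)}$ for all large countable $\alpha$.

Let $H[k]$ be the subtower with $H[k]_n=\ker(H_n\to H_k)$ for $n\ge k$, and with trivial groups below level $k$. For every $\beta$, including $\infty$, and for $m\ge n$,
\begin{equation}\label{eq:kernel}
\pi_nH[k]^{(\beta)}_m=\pi_nH_m^{(\beta)}\cap H[k]_n.
\end{equation}

\begin{definition}
Let $\alpha\ge1$. A tower $H$ is {\bf $\PP_\alpha$-stable} if for every $n$ there are $\beta<\alpha$ and $m\ge n$ with $\pi_nH_m^{(\beta)}=H_n^{(\infty)}$. It is {\bf $\Sg_\alpha$-stable} if $H[k]$ is $\PP_\alpha$-stable for some $k$, and hence by \eqref{eq:kernel} for all larger $k$. The {\bf type} of $H$ is the first of these classes $\Gamma$ for which $H$ is $\Gamma$-stable.

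The tower is {\bf normal} if $\pi_nH^{(\beta)}_m$ is a normal subgroup of $H_n$ for all $\beta$ and all $m\ge n$.
\end{definition}

A {\bf twist} of $H$ is a tower with the same groups and with bonding maps $a\mapsto h_n\pi_n(a)h_n^{-1}$, for some $h_n\in H_n$. If $H\le T$, and if $a_n\in T_n$ satisfy $a_n^{-1}\pi_n(a_{n+1})\in H_n$, then $(a_nH_na_n^{-1})_n$ is a subtower of $T$ isomorphic to a twist of $H$.

\begin{lemma}\label{lm:towers}
Let $H$ be a tower.
\begin{enumerate}
\item $H$ is $\PP_\alpha$-stable iff for every $n$ there are $\beta<\alpha$ and $m\ge n$ with $\pi_nH^{(\beta)}_m=H^{(\alpha)}_n$. In that case $H^{(\alpha)}=H^{(\infty)}$. Conversely, if $H^{(\alpha)}=H^{(\infty)}$, then $H$ is $\PP_{\alpha+1}$-stable.
\item If $H$ is $\Gamma$-stable, so is every subtower with the same limit.
\item $H^{(\gamma)}$ is $\PP_\delta$-stable iff $H$ is $\PP_{\gamma+\delta}$-stable, and likewise for $\Sg$. Thus $H$ and $H^{(1)}$ have the same type if either type is transfinite.
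\item The type of $H$ does not depend on its first finitely many terms.
\item If $H$ is normal, then twisting changes neither the groups $\pi_nH^{(\beta)}_m$ nor the groups $H[k]_n$. Hence it does not change the type of any $H^{(\gamma)}$.
\item If all $H_n$ are torsion-free and locally cyclic, then $H^{(1)}=H^{(\infty)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the condition in (1) holds, choose $\beta$ and $m$ that work for both $n$ and $n+1$. This gives $\pi_nH^{(\alpha)}_{n+1}=H^{(\alpha)}_n$, so $H^{(\alpha)}=H^{(\infty)}$. The rest of (1)--(4) follows directly from the definitions and \eqref{eq:kernel}.

A twisted map $H_m\to H_n$ is $\pi_n$ followed by an inner automorphism of $H_n$, so (5) follows by induction on $\beta$.

In (6), each map $H_m\to H_n$ is trivial or injective. If $1\ne a\in H_n^{(1)}$, then all these maps are injective, and the unique preimages of $a$ form an element of $\lim H$.
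\end{proof}

\section{The Hjorth analysis and normal towers}\label{sec:analysis}

Fix a non-Archimedean TSI Polish group $G$, with $V_n$ and $T_n=G/V_n$ as in the introduction, and a Polish $G$-space $X$.

\subsection{The tower of a point}

The following relations are, in different notation, the form of Hjorth's analysis used in \cite[Section 4]{All20}.

\begin{definition}
Let $x\mathrel{R^0_n}y$ iff $\overline{V_nx}=\overline{V_ny}$. For $\alpha>0$, let $x\mathrel{R^\alpha_n}y$ iff for all $\beta<\alpha$ and $m\ge n$ there is $v\in V_n$ with $vx\mathrel{R^\beta_m}y$. The {\bf tower of $x$} is the subtower of $T$ given by
\[H(x)_n=\{gV_n\mid gx\mathrel{R^0_n}x\}.\]
We write $H^\sigma(x)$ for the tower computed in a refinement $\sigma$.
\end{definition}

By induction, the $R^\alpha_n$ are Borel equivalence relations. They decrease in $\alpha$ and $n$, are preserved by the diagonal action of $G$, and have $V_n$-invariant classes. Another induction gives
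\[H(x)^{(\alpha)}_n=\{gV_n\mid gx\mathrel{R^\alpha_n}x\}.\]
Continuity of the action implies that $\lim H(x)$ is the stabilizer $G_x$, and clearly $H(gx)=gH(x)g^{-1}$. By Lemma \ref{lm:towers}(1), the set of $x$ for which $H(x)$ is $\Gamma$-stable is invariant and Borel.

\begin{proposition}\label{pr:upper}
On the set of $x$ for which $H(x)$ is $\Gamma$-stable, $E^G_X$ is potentially $\Gamma$.
\end{proposition}

\begin{proof}
Suppose first that $\Gamma=\PP_\alpha$. For $x,y\in X$, put $C^\beta_m=\{gV_m\mid gx\mathrel{R^\beta_m}y\}$. This set is empty or a left coset of $H(x)_m^{(\beta)}$. For $\gamma>0$ we have $C_n^\gamma=\bigcap_{\beta<\gamma}\bigcap_{m\ge n}\pi_nC^\beta_m$, and $x\mathrel{R_0^\gamma}y$ holds iff all $C^\beta_m$ with $\beta<\gamma$ are nonempty.

Assume that $H(x)$ is $\PP_\alpha$-stable and $x\mathrel{R^\alpha_0}y$. For each $n$, the sets $\pi_nC^\beta_m$ with $\beta<\alpha$ decrease and are eventually cosets of $H(x)_n^{(\infty)}$. So they have an eventual value $C_n\ne\emptyset$, and $\pi_nC_{n+1}=C_n$. Choose $g\in G$ with $gV_n\in C_n$ for all $n$. Then $y\in\overline{V_ngx}$ for all $n$, so $y=gx$. Thus $E^G_X$ agrees with $R_0^\alpha$ on the set in question.

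To bound the complexity of $R_0^\alpha$, pass to a finer Polish topology in which the following countably many sets are clopen: the sets $gV_nO$, for $O$ basic open, and the sets $\{x\mid a\in\pi_nH(x)^{(\beta)}_m\}$, for $\beta<\alpha$. The relations and towers remain those of the original topology. We show by induction on $\gamma\le\alpha$ that $R_0^\gamma$ is $\BPi^0_{1+\gamma+1}$, and that each condition ``$a\in C^\gamma_n$'' is $\BPi^0_{1+\gamma}$ relative to $R^\gamma_0$.

For $\gamma=0$ all these sets are closed. For $\gamma>0$,
\[R_0^\gamma=\bigcap_{\beta<\gamma}\{(x,y)\in R_0^\beta\mid\forall m\ \exists b\in T_m\ (b\in C^\beta_m)\},\]
which is $\BPi^0_{1+\gamma+1}$. On $R^\gamma_0$ each $C_m^\beta$ with $\beta<\gamma$ is a coset, so there $a\in C_n^\gamma$ is equivalent to
\[\forall\beta<\gamma\ \forall m\ge n\ \forall b\in T_m\ \big(b\in C^\beta_m\Rightarrow\pi_n(b)^{-1}a\in\pi_nH(x)^{(\beta)}_m\big).\]
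This is relatively $\BPi^0_{1+\gamma}$, which completes the induction.

Now let $\Gamma=\Sg_\alpha$. Partition the set into invariant Borel pieces $X_k$ on which $H(x)[k]$ is $\PP_\alpha$-stable. From level $k$ on, $H(x)[k]$ is the tower of $x$ for the action of $V_k$. So $E^{V_k}_X$ is potentially $\PP_\alpha$ on $X_k$. The relation $E^G_X$ is the union of the countably many sets $\{(x,y)\mid gx\mathrel{E_X^{V_k}}y\}$, one for each coset $gV_k$. Hence it is potentially $\Sg_\alpha$ on each $X_k$.
\end{proof}

The next proposition is analogous to Montalb\'an's theorem relating Scott sentences to the definability of automorphism orbits \cite{Mon15}.

\begin{proposition}\label{pr:orbit}
Let $\Gamma$ be $\PP_\alpha$ or $\Sg_\alpha$, with $\alpha\ge1$. If the orbit $Gx$ is in $\Gamma$, then $H(x)$ is $\Gamma$-stable.
\end{proposition}

\begin{proof}
We begin with two observations.

(a) If $\beta\ge1$ and $A$ is a $V_n$-invariant $\BSigma^0_{1+\beta}$ set, then each $z\in A$ lies in a $V_m$-invariant $\BPi^0_{1+\gamma}$ subset of $A$, for some $m\ge n$ and $\gamma<\beta$. Indeed, write $A=\bigcup_iA_i$ with $A_i\in\BPi^0_{1+\gamma_i}$ and $\gamma_i<\beta$. By the Baire category theorem, $z\in A_i^{*wV_m}$ for some $i$, some $w\in V_n$ and some $m\ge n$. This set works.

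(b) If $z\mathrel{R_n^\beta}y$, then $z$ and $y$ lie in the same $V_n$-invariant $\BSigma^0_{1+\beta}$ sets. This is clear for $\beta=0$. For $\beta>0$ and $z\in A$, take the subset given by (a), and take $v\in V_n$ with $z\mathrel{R_m^\gamma}vy$. By induction $vy$ is in that subset, so $y\in A$.

Now there is a $V_k$-invariant $\PP_\alpha$ set $B$ with $x\in B\subseteq Gx$. If $\Gamma=\PP_\alpha$, take $k=0$ and $B=Gx$; otherwise use (a). It suffices to show that $H(x)[k]$ is $\PP_\alpha$-stable.

Write $B=\bigcap_iB_i$ with $B_i\in\BSigma^0_{1+\alpha}$. Then $B=B^{*V_k}=\bigcap_i\bigcap_WB_i^{\Delta W}$, where $W$ ranges over the basic open subsets of $V_k$. By Proposition \ref{pr:hjorth}, $B$ is $G_\delta$ in a refinement $\sigma$ whose open sets are $\BSigma^0_{1+\alpha}$. Since $B$ consists of countably many $V_k$-orbits, one of them is $\sigma$-nonmeager in itself. So is its translate $V_kx$.

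Let $n\ge k$. By Effros' theorem there is a $\sigma$-open set $A$ with $A\cap V_kx=V_nx$. Replacing $A$ by $V_nA$, we may assume that it is $V_n$-invariant. By (a) and (b), there are $\beta<\alpha$ and $m\ge n$ such that $A$ contains the $R^\beta_m$-class of $x$. So if $g\in V_k$ and $gx\mathrel{R^\beta_m}x$, then $g\in V_nG_x$. This says that $\pi_nH(x)[k]^{(\beta)}_m=H(x)[k]_n^{(\infty)}$.
\end{proof}

\begin{corollary}\label{cor:generic}
If $E^G_X$ is potentially $\Gamma$ for a class $\Gamma\ge\PP_1$ in $(*)$, then $H(x)$ has type at most $\Gamma$ for comeager many $x$.
\end{corollary}

\begin{proof}
By Lemma \ref{lm:refine} and Proposition \ref{pr:orbit}, there is a refinement $\sigma$ in which every $H^\sigma(x)$ has type at most $\Gamma$. We show that $H^\sigma(x)=H(x)$ for comeager many $x$ in the original topology.

For $A=V_nO$ with $O$ basic $\sigma$-open, let $A^\circ$ be the largest originally open set in which $A$ is comeager. Then $A^\circ$ is $V_n$-invariant, and $A\mathbin{\triangle}A^\circ$ is a meager set with only countably many $G$-translates. Suppose that $x$ avoids all such translates. If $gx\mathrel{R^0_n}x$, then $gx$ and $x$ lie in the same sets $(V_nO)^\circ$, and so in the same sets $V_nO$. Hence $H(x)\le H^\sigma(x)$. The reverse inclusion always holds.
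\end{proof}

\subsection{From normal towers to actions and back}

\begin{proposition}\label{pr:realize}
If $K\le T$ is normal and $K^{(1)}$ has type $\Gamma>\PP_1$, then $\Gamma\in\Spec(G)$.
\end{proposition}

\begin{proof}
Let $G$ act by left translation on the inverse limit $X$ of the discrete coset spaces $T_n/K_n$. For $x=(a_nK_n)_n\in X$, the stabilizers $K^x_n=a_nK_na_n^{-1}$ form a tower isomorphic to a twist of $K$. We have $gx\in\overline{V_nx}$ iff $gV_n\in\pi_nK^x_m$ for all $m\ge n$. Therefore $H(x)=(K^x)^{(1)}$, which has type $\Gamma$ by Lemma \ref{lm:towers}(5). As this holds for every $x$, Proposition \ref{pr:upper} and Corollary \ref{cor:generic} show that $E^G_X$ has exact class $\Gamma$.
\end{proof}

For the converse we use three standard facts of effective descriptive set theory \cite{Mos09,HKL90}. Every nonempty $\Sigma^1_1$ set contains a point $x$ with $\omega_1^x=\omega_1^{CK}$. If such a point lies in a $\Pi^1_1$ set, then it lies in a $\Delta^1_1$ subset of that set. Finally, two disjoint $\Sigma^1_1$ sets that are invariant under a $\Sigma^1_1$ equivalence relation are separated by an invariant $\Delta^1_1$ set.

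\begin{proposition}\label{pr:normal}
Let $\Gamma>\PP_1$ be $\PP_\alpha$ or $\Sg_\alpha$. If $\Gamma\in\Spec(G)$, then $T$ has a normal subtower of type $\Gamma$.
\end{proposition}

\begin{proof}
Let $E^G_X$ have exact class $\Gamma$. By Lemma \ref{lm:refine} we may assume that every orbit is in $\Gamma$, and hence in $\PP_{\alpha+2}$. By Proposition \ref{pr:orbit}, each $H(x)$ is $\Gamma$-stable, and $H(x)^{(\infty)}=H(x)^{(\alpha+2)}$ is a Borel function of $x$.

After relativizing to a real, we may assume that $G$ and $X$ are recursively presented, that $T$ is recursive with uniformly recursive coset representatives in $G$, and that $\alpha<\omega_1^{CK}$. We may also assume that the action, the groups $V_n$, the sets $V_nO$ for $O$ basic open, and the relation $a\in H(x)_n^{(\infty)}$ are $\Delta^1_1$.

Write $x\equiv_ny$ if $x$ and $y$ lie in the same $V_n$-invariant $\Delta^1_1$ sets. This relation is preserved by the diagonal action of $G$. It is $\Sigma^1_1$ uniformly in $n$, since being a code for a $V_n$-invariant $\Delta^1_1$ set is $\Pi^1_1$. Define a subtower of $T$ by
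\[D(x)_n=\{gV_n\mid gx\equiv_nx\}.\]
Then $D(gx)=gD(x)g^{-1}$. Let $\sigma$ be a refinement in which, for every $n$, all $V_n$-invariant $\Delta^1_1$ sets are open. We have
\[H^\sigma(x)\le D(x)\le H(x),\]
so all three towers have limit $G_x$. In particular, $D(x)$ is $\Gamma$-stable and $D(x)^{(\alpha+2)}=D(x)^{(\infty)}=H(x)^{(\infty)}$.

The relation $a\in\pi_nD(x)^{(\beta)}_m$ is $\Sigma^1_1$, uniformly for $\beta\le\alpha+2$. Indeed, it holds iff there are sets $Z^\gamma_r\subseteq D(x)_r$, for $\gamma\le\beta$ and $r\in\omega$, such that $a\in\pi_nZ^\beta_m$ and $Z_r^\gamma\subseteq\pi_rZ_s^{\gamma'}$ whenever $\gamma'<\gamma$ and $s\ge r$. A failure of stability asserts, under number quantifiers, that some such $a$ lies outside $H(x)^{(\infty)}_n$. Hence
\[Y=\{x\mid D(x)\text{ is not $\Gamma'$-stable for any }\Gamma'<\Gamma\}\]
is $\Sigma^1_1$.

If $Y$ were empty, every $H^\sigma(x)$ would have type less than $\Gamma$. Partitioning $X$ by this type and applying Proposition \ref{pr:upper}, we would find that $E^G_X$ is potentially in the immediate predecessor of $\Gamma$ in $(*)$. So $Y\ne\emptyset$, and we can fix $x\in Y$ with $\omega_1^x=\omega_1^{CK}$. The tower $D(x)$ has type $\Gamma$.

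To see that it is normal, let $\beta\le\alpha+2$ and $a\in\pi_nD(x)_m^{(\beta)}$, and let $h$ be a recursive representative of an element of $D(x)_n$. The set
\[A=\{y\mid a\in\pi_nD(y)^{(\beta)}_m\}\]
is $\Sigma^1_1$ and $V_n$-invariant, and contains $x$. Suppose that $hx\notin A$. As $\omega_1^{hx}=\omega_1^{CK}$, there is a $\Delta^1_1$ set $B\ni hx$ disjoint from $A$. Then some $V_n$-invariant $\Delta^1_1$ set separates $V_nB$ from $A$, contradicting $hx\equiv_nx$. So $hx\in A$, which means that $h^{-1}ah\in\pi_nD(x)^{(\beta)}_m$.
\end{proof}

\section{A family of towers with few subtowers}\label{sec:construction}

To omit classes from a spectrum, we need towers in which every sufficiently non-abelian subgroup contains a large prescribed normal subgroup. We build them as limits of small cancellation quotients, in the manner of Ol'shanskii's construction of Tarski monsters from hyperbolic groups \cite{Ols93}.

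\subsection{Small cancellation quotients}

Relative hyperbolicity is meant in Osin's sense, which allows infinitely many peripheral subgroups and does not require finite generation. A free product is hyperbolic relative to its factors, and a group is hyperbolic iff it is hyperbolic relative to the trivial subgroup. A family $(A_j)_j$ of subgroups is {\bf malnormal} if $A_j\cap gA_{j'}g^{-1}\ne1$ implies $j=j'$ and $g\in A_j$.

\begin{proposition}[Osin]\label{pr:osin}
Let $L$ be a torsion-free group that is hyperbolic relative to $(A_j)_j$. Then $(A_j)_j$ is malnormal. Suppose that $S\le L$ is neither cyclic nor conjugate into any $A_j$. Then $S$ contains a non-abelian free group. Moreover, for each $t\in L$ and finite $U\subseteq L$, there is a subgroup $N$, normally generated by elements of $tS$, such that:
\begin{enumerate}
\item $tw\in N$ for some $w\in S$;
\item the map $L\to L/N$ is injective on $U\cup\bigcup_jA_j$;
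\item $L/N$ is torsion-free and hyperbolic relative to the images of the $A_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $S$ contains a loxodromic element by \cite[Lemma 4.4]{Osi06}; see also \cite[Lemma 2.9]{BB}. It is not virtually cyclic and normalizes no nontrivial finite subgroup, so it is suitable in Osin's sense \cite[Section 3]{AMO07}. In particular, it contains two independent loxodromic elements, and hence a non-abelian free group. The existence of $N$ is \cite[Theorem 2.4]{Osi10}. For the version with the set $U$ and the description of the kernel, and for malnormality, see \cite[Section 2]{Min09}.
\end{proof}

We recall two properties of torsion-free hyperbolic groups. If $a$ and $b$ do not commute, then $a^r$ and $b^r$ freely generate a free group for all large $r$. Also, centralizers of nontrivial elements are cyclic and malnormal, which implies:
\begin{equation}\label{eq:csa}
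\text{if $a\ne1$ commutes with $gag^{-1}$ and with $hah^{-1}$, then $g$ commutes with $h$.}
\end{equation}
In any group satisfying \eqref{eq:csa}, a nontrivial normal subgroup of a non-abelian subgroup is non-abelian, and a non-abelian subgroup has trivial centralizer.

Let $F$ be the free group of rank two. Call $N\trianglelefteq F$ {\bf good} if $F/N$ is non-abelian, torsion-free and hyperbolic. A {\bf condition} on a finite poset $J$ consists of good subgroups $N_i$ and finite sets $U_i\subseteq F\setminus N_i$, for $i\in J$, such that $N_j\subseteq N_i$ whenever $i\le j$. It is {\bf extended} by enlarging the $N_i$ and $U_i$, and possibly $J$.

\begin{lemma}\label{lm:simultaneous}
Suppose we are given a condition on $J$, an element $t\in F$, and a subgroup $K\le F$ that is non-abelian modulo every $N_i$. Then there are an extension $(N_i',U_i')_{i\in J}$ and $w\in K$ such that $tw\in\bigcap_iN'_i$, and each $N_i'$ is contained in the normal closure of $N_i\cup K\cup\{t\}$.
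\end{lemma}

\begin{proof}
We argue by induction on $|J|$, the empty case being trivial. By B.~H.~Neumann's lemma, no group is a finite union of subgroups of infinite index. So we can choose $a\in K$ outside every $N_i$, and then $b\in K$ that commutes with $a$ modulo no $N_i$. Passing to powers and shrinking $K$, we may assume that $K=\langle a,b\rangle$ is free on $a,b$ modulo every $N_i$. Add $[a,b]$ to every $U_i$.

Let $j$ be maximal in $J$. Apply the induction hypothesis twice on $J\setminus\{j\}$, first to $[K,K]$ and $a$, and then to $K$ and $t$. We obtain groups $N_i'$ for $i\ne j$, and elements $w_0\in[K,K]$ and $w_1\in K$, such that
\[aw_0,\ tw_1\in M:=\bigcap_{i\ne j}N_i'.\]
Since $K$ is free modulo $N_j$, we have $aw_0\notin N_j$. So the image of $K\cap M$ in $F/N_j$ is a nontrivial normal subgroup of a free group of rank two, and is not cyclic.

Apply Proposition \ref{pr:osin} in $F/N_j$ to this subgroup, the element $tw_1$, and the finite set $U_j\cup\{1\}$. This gives a good $N_j'$ disjoint from $U_j$ with $N_j\subseteq N_j'\subseteq N_jM$, and $w_2\in K\cap M$ with $tw_1w_2\in N_j'$. The new relators lie in $tK$. For $i<j$ we have $N_j'\subseteq N_jM\subseteq N_i'$, so we have a condition. Take $w=w_1w_2$.
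\end{proof}

\subsection{A prescribed family of normal subgroups}

Order $\omega\times\omega_1$ coordinatewise, and let $I$ be a countable subset closed under coordinatewise minimum. A {\bf column} of $I$ consists of its points with a given first coordinate. A {\bf finitary down-set} consists of the points of $I$ that lie below some member of a given finite subset of $I$.

\begin{proposition}\label{pr:lattice}
There are normal subgroups $N_i$ of $F$, decreasing in $i\in I$, with the following properties. Here $N_A=\bigcap_{i\in A}N_i$, with $N_\emptyset=F$.
\begin{enumerate}[(a)]
\item Each $N_i$ is an increasing union of good subgroups.
\item If $j\not\le i$, then $N_i\not\subseteq N_j$.
\item Let $C$ be the set of points strictly below $j$ in its column. If $C\ne\emptyset$ and $j$ is the least upper bound of $C$ in $I$, then $N_j=N_C$.
\item If $A$ is a finitary down-set, $K\le F$, and $B=\{i\in A\mid[K,K]\subseteq N_i\}$, then $N_B\subseteq KN_A$.
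\end{enumerate}
\end{proposition}

\begin{proof}
We construct an increasing sequence of conditions on finite sets $J\subseteq I$ closed under minimum, and let each $N_i$ be the union of its approximations. A condition on $J$ extends to any larger such set. To a new point $i$, assign $U_i=\emptyset$ and $N_i=N_{\bar\imath}$, where $\bar\imath$ is the least member of $J$ above $i$. If there is no such member, put $N_i=1$. So we can arrange that the domains exhaust $I$, and (a) holds.

It suffices to obtain (d) for finitely generated $K$. Indeed, $A\setminus B$, like every subset of $\omega\times\omega_1$, is well-founded and has finitely many minimal elements, so some finitely generated subgroup of $K$ determines the same $B$. There are thus countably many requirements. We show how to meet each by extending a given condition, whose domain $J$ we may assume contains the points involved.

\emph{Requirement (b) for $i,j$.} Let $a,b$ be powers of the generators of $F$ such that $L=\langle a,b\rangle$ is free on $a,b$ modulo every current $N_k$. Apply Lemma \ref{lm:simultaneous} on $\{k\in J\mid k\le i\}$ to $[L,L]$ and $a$, leaving the other points unchanged. The result is a condition in which $aw\in N_i$ for some $w\in[L,L]$. Since $N_j$ is unchanged, $aw\notin N_j$. Add $aw$ to $U_j$.

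\emph{Requirement (c) for $j$ and $g\in F$.} If $g\in N_j$, do nothing. Otherwise, note that no $k\in J$ with $k\not\ge j$ is an upper bound of the chain $C$. So some $i\in C$ lies below no such $k$. Then $\bar\imath=j$, and we may add $i$ to the domain with $N_i=N_j$. Add $g$ to $U_i$.

\emph{Requirement (d) for $A$, $K$ and $t\in F$.} Assume that $J$ contains a finite set generating $A$. If some $i\in A\cap J$ has $[K,K]\subseteq N_i$ and $t\notin N_i$, add $t$ to $U_i$. This ensures that $t\notin N_B$ at the end.

Otherwise, let $J'=\{i\in A\cap J\mid[K,K]\not\subseteq N_i\}$. By \eqref{eq:csa}, $[K,K]$ is non-abelian modulo $N_i$ for $i\in J'$. Apply Lemma \ref{lm:simultaneous} on $J'$ to $[K,K]$ and $t$. For $k\in(A\cap J)\setminus J'$, the group $N_k$ already contains $[K,K]$ and $t$. Hence it contains $N_i'$ whenever $k\le i\in J'$, and we again have a condition on $J$. The element $tw$ now lies in $N_i$ for every $i\in A\cap J$. This ensures that $t\in KN_A$ at the end.
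\end{proof}

\begin{lemma}\label{lm:lattice}
Let $(N_i)_i$ be as in Proposition \ref{pr:lattice}, and let $A,A'$ be finitary down-sets.
\begin{enumerate}
\item Each $F/N_i$ is torsion-free, and its abelian subgroups are locally cyclic.
\item If $j\notin A$, then $N_A$ is non-abelian modulo $N_j$.
\item $N_AN_{A'}=N_{A\cap A'}$.
\item $F/N_A$ is torsion-free and has no non-abelian free subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), any finitely many relations of $F/N_i$ already hold modulo a good subgroup of $N_i$. This gives (1), and shows that $F/N_i$ is non-abelian and satisfies \eqref{eq:csa}.

It follows that two nontrivial normal subgroups of $F/N_j$ never commute. So a finite intersection of normal subgroups of $F$ is contained in $N_j$ only if one of them is. By (b), $N_A$ has nontrivial image in $F/N_j$ when $j\notin A$. This image is normal and hence non-abelian, proving (2).

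For the nontrivial inclusion in (3), apply (d) to $K=N_{A'}$. By (2), the corresponding set $B$ is $A\cap A'$.

The group $F/N_A$ is torsion-free by (1). Let $K\le F$ have derived series $K\ge K'\ge K''\ge\cdots$. By \eqref{eq:csa}, $K''$ is abelian modulo $N_i$ only if $K$ is. So (d), applied to $K''$, gives $K'\subseteq K''N_A$. Thus every subgroup of $F/N_A$ has a perfect commutator subgroup, which rules out non-abelian free groups.
\end{proof}

\subsection{A tower for each transfinite class}

\begin{proposition}\label{pr:tower}
Let $\Gamma$ be $\PP_\rho$ or $\Sg_\rho$, with $\omega\le\rho<\omega_1$. There is a normal tower $H$ of type $\Gamma$, consisting of torsion-free groups without non-abelian free subgroups, with the following property. For every subtower $K$ of a twist of $H$, we can write $\rho=\gamma+\delta$ so that:
\begin{enumerate}
\item $K^{(3+\delta)}$ is trivial;
\item if $\delta$ is infinite, then either $K$ has type $\PP_\delta$, or $\Gamma=\Sg_\rho$ and $K$ has type $\Sg_\delta$.
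\end{enumerate}
\end{proposition}

\begin{proof}
Write $\fp(\omega\beta+m)=m$ for the finite part of an ordinal. Choose $\ell_1<\ell_2<\cdots$ below $\omega\rho$ and cofinal in it, with $\fp(\ell_n)>n$. Put $\ell_0=0$ if $\Gamma=\PP_\rho$, and $\ell_0=\omega\rho$ if $\Gamma=\Sg_\rho$. The set
\[I=\{(n,\xi)\mid\xi\le\ell_n\text{ and }\fp(\xi)\ge n\}\]
is closed under minimum. Take $(N_i)_{i\in I}$ from Proposition \ref{pr:lattice}, and put
\[A(n)=\{(k,\eta)\in I\mid k\le n\},\qquad A(n,\xi)=\{(k,\eta)\in A(n)\mid\eta\le\xi\}.\]
Let $M_n=N_{A(n)}$ and $M(n,\xi)=N_{A(n,\xi)}$. Our tower is
\[H_n=M(n,n)/M_n,\]
with the maps induced by inclusion. By Lemma \ref{lm:lattice}(4), its groups are torsion-free and have no non-abelian free subgroups.

\medskip\noindent\emph{Step 1: the derived towers.} We claim that if $m\ge1$ and $\ell_m\ge\omega\beta$, then
\begin{equation}\label{eq:derived}
\pi_nH_m^{(\beta)}=M(n,\omega\beta+m)/M_n\qquad(n\le m).
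\end{equation}
The point $j=(m,\omega\beta+m)$ belongs to $I$, and $M(m,\omega\beta+m)=N_j$. By Lemma \ref{lm:lattice}(3), it suffices to treat $n=m$. We use induction on $\beta$, the case $\beta=0$ being the definition. For $\beta>0$, the induction hypothesis gives $H^{(\beta)}_m=N_C/M_m$, where
\[C=\{(m,\omega\beta'+r)\mid\beta'<\beta,\ r\ge m\}.\]
This is the set of points strictly below $j$ in its column. An upper bound $(m',\xi)\in I$ of $C$ has $\xi\ge\omega\beta$ and $\fp(\xi)\ge m'\ge m$, so it lies above $j$. Hence $N_C=N_j$ by Proposition \ref{pr:lattice}(c), proving \eqref{eq:derived}.

Conjugation by $F$ acts by automorphisms of the tower $H$. It therefore preserves every $\pi_nH_m^{(\beta)}$, and $H$ is normal.

\medskip\noindent\emph{Step 2: the type of $H$.} Given $n\ge1$, choose $\beta<\rho$ and $m\ge n$ with $\ell_m\ge\omega\beta$ and $\omega\beta+m\ge\ell_n$. Then $A(n,\omega\beta+m)\cup A(0)=A(n)$, so $\pi_nH[0]_m^{(\beta)}=1$ by \eqref{eq:kernel} and \eqref{eq:derived}. Thus $H[0]$ is $\PP_\rho$-stable and $H[0]^{(\rho)}=1$.

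If $\Gamma=\PP_\rho$, then $H_0=1$ and $H=H[0]$. If $\Gamma=\Sg_\rho$, then for $\beta<\rho$ and large $m$,
\[\pi_0H_m^{(\beta)}=N_{(0,\omega\beta+m)}/N_{(0,\omega\rho)}.\]
These groups are nontrivial by (b) and have trivial intersection by (c), so $H$ is not $\PP_\rho$-stable. In both cases $H$ is $\Gamma$-stable and $H^{(\rho)}=1$.

Next, for all $k$ and all $\eta<\rho$,
\begin{equation}\label{eq:nontrivial}
H[k]^{(\eta)}_m\ne1\quad\text{for all large }m.
\end{equation}
Indeed, if $m>k$ and $\ell_m\ge\omega\eta$, then $(m,\ell_m)\notin A(m,\omega\eta+m)\cup A(k)$, and Lemma \ref{lm:lattice}(2) applies. So $H$ is not $\Sg_\eta$-stable for any $\eta<\rho$, and its type is $\Gamma$.

\medskip\noindent\emph{Step 3: a lower bound for subtowers.} Let $K$ be a subtower of a twist of $H$. By Lemma \ref{lm:towers}(5), the preceding computations also hold for the twist, which we still denote by $H$. Let $\widetilde K_m$ be the preimage of $K_m$ in $F$. Each $\widetilde K_{m+1}$ is conjugate into $\widetilde K_m$.

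Call $i\in I$ \emph{abelian} if $\widetilde K_m$ is abelian modulo $N_i$ for some $m$, and hence for all larger $m$. Let $\gamma<\rho$ be least such that some $(k,\omega\gamma+r)\in I$ is not abelian. If there is no such ordinal, let $\gamma=\rho$.

Suppose that $\gamma<\rho$, and fix such $k$ and $r$. Let $m\ge r$. If $\widetilde K_m$ is abelian modulo $N_i$ for a point $i\in A(m)$, then $i\not\ge(k,\omega\gamma+r)$, so $i\in A(k)\cup A(m,\omega\gamma+m)$. Proposition \ref{pr:lattice}(d), with $A=A(m)$, now gives $\widetilde K_m\supseteq M_k\cap M(m,\omega\gamma+m)$. Therefore
\begin{equation}\label{eq:lower}
K_m\supseteq H[k]_m^{(\gamma)}\quad\text{for all large }m.
\end{equation}

\medskip\noindent\emph{Step 4: an upper bound for subtowers.} We claim that
\begin{equation}\label{eq:upper}
K^{(3)}\le H^{(\gamma)}.
\end{equation}
Let $\beta<\gamma$, and let $\bar K$ be the image of $K$ in the quotient tower $H/H^{(\beta)}$. For $\eta\le\beta$, the $\eta$th derived tower of this quotient is $H^{(\eta)}/H^{(\beta)}$, so the quotient has trivial limit.

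For large $n$, the group $H_n/H_n^{(\beta)}$ is a subgroup of $F/N_{(n,\omega\beta+n)}$, and the point $(n,\omega\beta+n)$ is abelian. So $\bar K_n^{(1)}$ is abelian, and hence torsion-free and locally cyclic by Lemma \ref{lm:lattice}(1). By Lemma \ref{lm:towers}(6), $\bar K^{(2)}_n=1$ for large $n$. Thus $K_n^{(2)}\subseteq H^{(\beta)}_n$ for large $n$, which gives $K^{(3)}\le H^{(\beta+1)}$. Intersecting over $\beta<\gamma$ proves \eqref{eq:upper}.

\medskip
Finally, write $\rho=\gamma+\delta$. By \eqref{eq:upper}, $K^{(3+\delta)}\le H^{(\rho)}=1$. Suppose that $\delta$ is infinite, so that $3+\delta=\delta$. By \eqref{eq:upper} and Lemma \ref{lm:towers}(2),(3), $K$ is $\PP_\delta$-stable if $\Gamma=\PP_\rho$, and $\Sg_\delta$-stable if $\Gamma=\Sg_\rho$. For $\eta<\delta$ and $k'\ge k$, \eqref{eq:lower} and \eqref{eq:nontrivial} give
\[K[k']_m^{(\eta)}\supseteq H[k']_m^{(\gamma+\eta)}\ne1\]
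for large $m$. As $\lim K=1$, the tower $K$ is not $\Sg_\eta$-stable. So its type is at least $\PP_\delta$.
\end{proof}

\subsection{Making the bonding maps surjective}

The towers just constructed have trivial limits. The next lemma lets us place countably many of them inside the tower of quotients of one Polish group. It is a variant of the embedding theorems of Obraztsov \cite{Obr96}; compare also \cite{Min09}.

\begin{lemma}\label{lm:embed}
Let $Q$ and $A_j$, for countably many $j$, be countable torsion-free groups without non-abelian free subgroups, and let $\varphi_j:A_j\to Q$ be homomorphisms. There is a countable torsion-free group $L$ without non-abelian free subgroups, containing $(A_j)_j$ as a malnormal family, and a surjective homomorphism $\varphi:L\to Q$ extending all $\varphi_j$, with the following property. Every subgroup of $L$ is locally cyclic, is conjugate into some $A_j$, or contains $\ker\varphi$.
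\end{lemma}

\begin{proof}
Let $L_0$ be the free product of the $A_j$ and countably many copies of $\Z$, regarded as hyperbolic relative to all its factors. Extend the $\varphi_j$ to a surjection $L_0\to Q$. Enumerate the pairs $(K_s,t_s)$ in which $K_s\le L_0$ is finitely generated and $t_s\in\ker(L_0\to Q)$. We construct successive torsion-free relatively hyperbolic quotients $L_s$, through which the map to $Q$ factors.

If the image of $K_s$ in $L_s$ is cyclic or conjugate into some $A_j$, let $L_{s+1}=L_s$. Otherwise this image contains a non-abelian free group, which cannot embed in $Q$. So the intersection $S$ of the image with $\ker(L_s\to Q)$ also contains a non-abelian free group, and is neither cyclic nor conjugate into a peripheral subgroup. Obtain $L_{s+1}$ by applying Proposition \ref{pr:osin} to $S$ and $t_s$. The new relators lie in $\ker(L_s\to Q)$, and $t_s$ lies in the image of $K_s$ in $L_{s+1}$.

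Let $L$ be the direct limit. It is torsion-free, and the $A_j$ embed in it as a malnormal family. A finitely generated subgroup of $L$ that is neither cyclic nor conjugate into any $A_j$ contains $\ker\varphi$, because we acted on every pair involving a fixed finitely generated lift of it.

Suppose that $K\le L$ is not locally cyclic and does not contain $\ker\varphi$. Then every non-cyclic finitely generated subgroup of $K$ lies in a conjugate of some $A_j$. By malnormality it is always the same conjugate, which therefore contains $K$.

If $L$ had a non-abelian free subgroup, every term of its derived series would contain $\ker\varphi$. These terms have trivial intersection, so we would have $L\cong Q$, which is impossible.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Computing the spectrum}

\formulathm

\begin{proof}
One direction is Proposition \ref{pr:normal}. The other follows from Proposition \ref{pr:realize}, since $K^{(1)}$ has the same type as $K$ when that type is transfinite.
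\end{proof}

\subsection{The possible spectra}

\mainthm

\begin{proof}
We first verify the two rules for an arbitrary $G$, using Theorem \ref{th:formula}.

For (i), let $H\le T$ be normal of transfinite type $\Sg_\alpha$, and choose $k$ such that $H[k]$ is $\PP_\alpha$-stable. The tower $H[k]$ is normal by \eqref{eq:kernel}. If it were $\Sg_\beta$-stable for some $\beta<\alpha$, then $H$ would be too. So $H[k]$ has type $\PP_\alpha$.

For (ii), let $H\le T$ be normal of type $\PP_{\gamma+\delta}$ or $\Sg_{\gamma+\delta}$, where $\gamma>0$. Choose a nondecreasing sequence $(\gamma_m)_m$ with $\sup_m(\gamma_m+1)=\gamma$, and put $K_m=H_m^{(\gamma_m)}$. Then $K^{(1)}=H^{(\gamma)}$, and $K$ is normal. By Lemma \ref{lm:towers}(3), $K^{(1)}$ has type $\PP_\delta$ or $\Sg_\delta$, respectively. Proposition \ref{pr:realize} puts this class in $\Spec(G)$.

Conversely, let $\Sigma$ be a countable closed set. If it is empty, take the trivial group. Otherwise, for each $\Gamma\in\Sigma$ let $H^\Gamma$ be the tower from Proposition \ref{pr:tower}. Put $T_0=1$. Obtain $T_{n+1}\to T_n$ by applying Lemma \ref{lm:embed} to $Q=T_n$ and the maps $H^\Gamma_{n+1}\to H_n^\Gamma\le T_n$, using trivial maps when $n=0$. Let $G=\lim T$. Once its term at level $0$ is replaced by the trivial group, each $H^\Gamma$ is a normal subtower of $T$ of type $\Gamma$. Hence $\Sigma\subseteq\Spec(G)$.

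We claim that every subtower $K\le T$ of transfinite type has its type in $\Sigma$. Let $K\le T$ be arbitrary. Suppose first that for some $k$,
\[\pi_nK_m\supseteq\ker(T_n\to T_{n-1})\qquad\text{whenever }m\ge n>k.\]
Then $K[k]=T[k]$, which has surjective maps, so $K$ is $\Sg_1$-stable.

Otherwise, for infinitely many $n$, some $\pi_nK_m$ is locally cyclic or conjugate into some $H_n^\Gamma$. Both properties pass to images at lower levels. So either every $K_n^{(1)}$ is locally cyclic, or
\[K_n^{(1)}\subseteq a_nH_n^{\Gamma_n}a_n^{-1}\quad\text{for all }n\ge1,\]
for some $a_n\in T_n$ and $\Gamma_n\in\Sigma$. In the first case $K^{(2)}=K^{(\infty)}$ by Lemma \ref{lm:towers}(6), so $K$ is $\PP_3$-stable. The same conclusion holds if $K^{(2)}=1$.

It remains to treat the second case when $K^{(2)}_{n_0}\ne1$ for some $n_0$. For $n\ge n_0$, the nontrivial group $\pi_nK^{(1)}_{n+1}$ lies in both $a_nH_n^{\Gamma_n}a_n^{-1}$ and $\pi_n(a_{n+1})H_n^{\Gamma_{n+1}}\pi_n(a_{n+1})^{-1}$. By malnormality, $\Gamma_n$ has a constant value $\Gamma$ for $n\ge n_0$, and $a_n^{-1}\pi_n(a_{n+1})\in H_n^\Gamma$. So from level $n_0$ on, $K^{(1)}$ is isomorphic to a subtower of a twist of $H^\Gamma$. Let $\delta$ be given by Proposition \ref{pr:tower}. If $\delta$ is finite, then $K$ is $\PP_{5+\delta}$-stable. If $\delta$ is infinite, then $K$ has the same type as $K^{(1)}$, and this type is in $\Sigma$ because $\Sigma$ is closed. This proves the claim.

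By Theorem \ref{th:formula}, the transfinite classes in $\Spec(G)$ are exactly those in $\Sigma$. The claim also shows that subtowers of $T$ have only countably many types. By Proposition \ref{pr:upper}, every Polish $G$-space is then a countable union of invariant Borel sets on which the orbit equivalence relation is Borel. So $G$ is tame.
\end{proof}

\gapcor

\begin{proof}
If $\lambda=\gamma+\delta$, then $\delta$ is $0$ or $\lambda$. So $\Sigma=\{\PP_\lambda\}$ is closed. For the group constructed above, the proof of the claim shows that every subtower of $T$ has type $\PP_\lambda$ or type at most $\PP_5=\BPi^0_7$. By Proposition \ref{pr:normal}, the spectrum contains no other class $\PP_\alpha$ or $\Sg_\alpha$ after $\PP_5$. Consequently it contains no class $\bigoplus_\mu$ either.
\end{proof}

\subsection{Product groups}

We use two further results. First, every orbit equivalence relation of a closed subgroup of $G$ is Borel bireducible with one of $G$ \cite[Theorem 2.3.5]{BK96}, so the spectrum of a closed subgroup is contained in $\Spec(G)$. Second, by a theorem of \v Sunkov and of Kegel and Wehrfritz \cite[Chapter 5]{KW73}, a locally finite group that fails the minimal condition on subgroups has an abelian subgroup that fails it. Such a group therefore contains an infinite direct sum of groups of prime order.

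As in \cite{Sol95} and \cite{DG17}, we work one prime at a time. Normality makes this possible for non-abelian groups.

\begin{lemma}\label{lm:sylow}
Let $H$ be a normal tower of locally finite groups. Suppose that the kernel of $H_{n+1}\to H_n$ does not contain $\Z_p^{<\omega}$. Then every $p$-element $a\in H_n^{(1)}$ is the image of a $p$-element of $H_{n+1}^{(1)}$.
\end{lemma}

\begin{proof}
Let $C$ be the preimage of $\langle a\rangle$ in $H_{n+1}$. For $m>n$, the group $C_m=C\cap\pi_{n+1}H_m$ is normal in $C$ and maps onto $\langle a\rangle$. Write $C$ as an increasing union of finite groups $F_r$, choose an increasing sequence of Sylow $p$-subgroups $Q_r\le F_r$, and let $Q=\bigcup_rQ_r$. By normality, $Q_r\cap C_m$ is a Sylow $p$-subgroup of $F_r\cap C_m$. Taking $r$ large, we see that $Q\cap C_m$ maps onto $\langle a\rangle$.

The kernel of $Q\to\langle a\rangle$ is a locally finite $p$-group not containing $\Z_p^{<\omega}$, so it satisfies the minimal condition. Hence $Q$ does too. The groups $Q\cap C_m$ are therefore eventually constant, and their eventual value is contained in $H^{(1)}_{n+1}$.
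\end{proof}

\powerthm

\begin{proof}
The assertion about full spectrum follows from Theorem \ref{th:allison}. So assume that $\Delta$ is locally finite and contains no $\Z_p^{<\omega}$. By the same theorem, we need only find the last class of the spectrum. Take $T_n=\Delta^n$.

If $\Delta$ is finite, then $\Delta^\omega$ is compact and its orbit equivalence relations are closed. The trivial action on Cantor space has exact class $\BPi^0_1$.

If $\Delta$ satisfies the minimal condition, then so does each $T_n$, and every subtower is $\PP_1$-stable. Proposition \ref{pr:upper} gives the bound $\PP_1=\BPi^0_3$. When $\Delta$ is infinite, this bound is attained by the product of the shift actions on $(2^\Delta)^\omega$. Indeed, $E_0^\omega$ reduces to that relation and is not potentially $\BSigma^0_2$.

Now suppose that $\Delta$ fails the minimal condition. A torsion group is generated by its elements of prime power order. So by Lemma \ref{lm:sylow}, every normal $H\le T$ has $H^{(1)}=H^{(\infty)}$ and is $\PP_2$-stable. Proposition \ref{pr:normal} gives the bound $\PP_2=\BPi^0_4$.

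To attain it, we take the countable power of an action of the kind introduced in \cite{AS}. Fix a subgroup $A=\bigoplus_{i\in\omega}C_i$ of $\Delta$, with each $C_i$ of prime order. The group $G=(A\times A^\omega)^\omega$ is isomorphic to a closed subgroup of $\Delta^\omega$. Let it act on
\[X=\prod_{r,i\in\omega}2^{C_i\times A},\]
where $(a_r,(b_{r,i})_i)_r$ shifts coordinate $(r,i)$ by $(a_r(i),b_{r,i})$. The relation $E^G_X$ is Borel, since it is defined by the countable quantifiers $\forall r\,\exists a_r\,\forall i\,\exists b_{r,i}$. Let $V_n$ consist of the elements with $a_r$ and $b_{r,i}$ trivial for all $r,i<n$.

For comeager many $x$, the stabilizer $G_x$ is trivial and each coordinate $x_{r,i}$ has a dense orbit under $\{1\}\times A$. Fix such an $x$, and let $m>k$. Let $g$ have $a_k$ equal to a generator of $C_m$ and all other entries trivial. Then $g\in V_k\setminus V_{k+1}$, and $g$ moves only coordinate $(k,m)$. Since $b_{k,m}$ is unrestricted in $V_m$, we get $\overline{V_mgx}=\overline{V_mx}$. Thus $\pi_{k+1}H(x)[k]_m\ne1$ for all $m>k$, and $H(x)$ is not $\Sg_1$-stable. By Corollary \ref{cor:generic}, $E^G_X$ is not potentially $\Sg_1$. So its exact class is $\PP_2$.
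\end{proof}

\productthm

\begin{proof}
If $\Z$, or $\Z_p^{<\omega}$ for a fixed $p$, embeds in infinitely many $\Delta_n$, then the spectrum is full by Theorem \ref{th:allison}. Assume otherwise. Put $T_n=\prod_{i<n}\Delta_i$, and choose $k$ such that $\Delta_i$ is locally finite for $i\ge k$.

Let $H\le T$ be normal. Then $K=H[k]$ is a normal tower of locally finite groups. Let $a\in K_n^{(2)}$ be a $p$-element, and choose $m\ge n$ such that no $\Delta_i$ with $i\ge m$ contains $\Z_p^{<\omega}$. The element $a$ has a preimage in $K_m^{(1)}$, and the $p$-part of that preimage is again a preimage. Repeated use of Lemma \ref{lm:sylow} shows that $a\in K_n^{(\infty)}$. So $K^{(2)}=K^{(\infty)}$, and $H$ is $\Sg_3$-stable. By Proposition \ref{pr:normal}, the spectrum contains no class after $\Sg_3$, which is $D(\BPi^0_5)$.
\end{proof}

The construction behind Corollary \ref{cor:gap} makes essential use of bonding maps that are far from product projections. We leave the following open.

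\begin{question}
Is the spectrum of every countable product of countable discrete groups an initial segment of $(*)$?
\end{question}

\begin{thebibliography}{AMO07}

\bibitem[All20]{All20} S.~Allison, \emph{Non-Archimedean TSI Polish groups and their potential Borel complexity spectrum}, arXiv:2010.05085.

\bibitem[AS21]{AS} S.~Allison and A.~Shani, \emph{Actions of tame abelian product groups}, arXiv:2105.05144.

\bibitem[AMO07]{AMO07} G.~Arzhantseva, A.~Minasyan and D.~Osin, \emph{The SQ-universality and residual properties of relatively hyperbolic groups}, J. Algebra \textbf{315} (2007).

\bibitem[BK96]{BK96} H.~Becker and A.~S.~Kechris, \emph{The descriptive set theory of Polish group actions}, Cambridge University Press, 1996.

\bibitem[BB16]{BB} O.~Bogopolski and K.-U.~Bux, \emph{From local to global conjugacy of subgroups of relatively hyperbolic groups}, arXiv:1605.01795.

\bibitem[CapL]{CapL} L.~Caputi and M.~Lupini, \emph{A general Universal Coefficient Theorem, and applications}, arXiv:2009.10805.

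\bibitem[CasL]{CasL} M.~Casarosa and M.~Lupini, \emph{Projective length, phantom extensions, and the structure of flat modules}, arXiv:2506.17982.

\bibitem[DG17]{DG17} L.~Ding and S.~Gao, \emph{Non-archimedean abelian Polish groups and their actions}, Adv. Math. \textbf{307} (2017).

\bibitem[Gao09]{Gao09} S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, 2009.

\bibitem[HKL90]{HKL90} L.~Harrington, A.~S.~Kechris and A.~Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[HKL98]{HKL98} G.~Hjorth, A.~S.~Kechris and A.~Louveau, \emph{Borel equivalence relations induced by actions of the symmetric group}, Ann. Pure Appl. Logic \textbf{92} (1998).

\bibitem[KW73]{KW73} O.~H.~Kegel and B.~A.~F.~Wehrfritz, \emph{Locally finite groups}, North-Holland, 1973.

\bibitem[Min09]{Min09} A.~Minasyan, \emph{Groups with finitely many conjugacy classes and their automorphisms}, Comment. Math. Helv. \textbf{84} (2009); arXiv:0704.0091.

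\bibitem[Mon15]{Mon15} A.~Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem[Mos09]{Mos09} Y.~N.~Moschovakis, \emph{Descriptive set theory}, second edition, American Mathematical Society, 2009.

\bibitem[Obr96]{Obr96} V.~N.~Obraztsov, \emph{A new embedding scheme for groups and some applications}, J. Austral. Math. Soc. Ser. A \textbf{61} (1996).

\bibitem[Ols93]{Ols93} A.~Yu.~Ol'shanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. \textbf{3} (1993).

\bibitem[Osi06]{Osi06} D.~Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006).

\bibitem[Osi10]{Osi10} D.~Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. \textbf{172} (2010).

\bibitem[Sol95]{Sol95} S.~Solecki, \emph{Equivalence relations induced by actions of Polish groups}, Trans. Amer. Math. Soc. \textbf{347} (1995).

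\end{thebibliography}
\end{document}
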